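\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\ga}{{\mathfrak a}}
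\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\hS}{\widehat S}
\newcommand{\hP}{\widehat P}
\newcommand{\bw}{\overline w}
\newcommand{\tp}{2\pi{\mathsf i}\,}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\pf}{\noindent\textbf{proof:} }
\newcommand{\qed}{{\hfill$\boxtimes$}\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Resonant Hypergeometric Systems\\
along All Strata of the Secondary Toric Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stienstra identified the relative cohomology of an affine toric
hypersurface, near the boundary point given by a unimodular triangulation,
with the cohomology ring of a toric variety. We extend his theorem to every
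regular polyhedral subdivision, that is, from fixed points of the secondary
toric variety to all of its strata.
Part I glues the hypergeometric systems of the cells into a $\cD$-module
$\cR_\cS$ and maps the relative cohomology isomorphically onto it by
generalized $\Gamma$-series. It also shows that $\cR_\cS$ is the module of
nearby cycles, even at points of the discriminant.
Part II shows that the isomorphism holds over $\ZZ$ and that it computes the
limit mixed Hodge structure, extension data included. On the mirror side
$\cR_\cS$ is a sum of intersection cohomology groups of singular toric
varieties, tensored with pure Hodge structures of the cells. The logarithms
of the unipotent local monodromies are cup products with divisors.
\end{abstract}

\begin{tabbing}
\textbf{Contents}\hspace{5mm}\= \hspace{8mm}\= \\
Part I \> \> Introduction I\\
\> \ref{subdiv}. \> Regular subdivisions and boundary strata\\
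\> \ref{module}. \> The module $\cR_\cS$\\
\> \ref{periods}. \> Periods of the cells\\
\> \ref{series}. \> The series $\Psi_\cS$ and a domain of definition\\
\> \ref{nearby}. \> Points on the discriminant\\
Part II \> \> Introduction II\\
Part II B \> \> Introduction II B\\
\> \ref{lattice}. \> The integral lattice\\
\> \ref{vmhs}. \> VMHS associated with a subdivision\\
Part II A \> \> Introduction II A\\
\> \ref{ih}. \> Subdivisions and intersection cohomology\\
\> \ref{limit}. \> The weight filtration and the limit\\
\> \ref{coresec}. \> Subdivisions with an interior core\\
Conclusions\\
References
\end{tabbing}

\begin{center}\textbf{PART I}\end{center}

\section*{Introduction I}

Fix distinct vectors $a_1,\ldots,a_N\in\ZZ^n$. Our only standing assumption is

\begin{condition}\label{cond}
The $a_j$ span $\RR^n$, and there is an integral linear form $\deg$ with
$\deg a_j=1$ for all $j$.
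\end{condition}

Let $\Delta$ be the convex hull of the $a_j$ and $\Lambda$ the cone they
generate. Volumes are normalized with respect to $\ZZ^n$. Put
$$
s=\sum_{j=1}^N v_ju^{a_j},\qquad T=\Hom(\ZZ^n,\CC^*),\qquad
Z=\{s=-1\}\subset T .
$$
The form $\deg$ defines an action of $\CC^*$ on $T$ by \emph{homotheties},
with $s(r\cdot u)=r\,s(u)$. In particular $Z$ may be exchanged for the
hypersurface $s=1$ used in \cite{sti}. Away from the discriminant the groups
$H^n(T,Z)$ form a variation of mixed Hodge structure (VMHS) $\cH$. Its
differential equations are the hypergeometric equations of \cite{gkz1}, in the
form given to them in \cite{bh}, at the resonant parameter $\beta=0$.

Stienstra's main theorem (\cite{sti} thm.~10) starts from a unimodular regular
triangulation of $\Delta$. Near the corresponding boundary point it trivializes
$\cH$ by $\Gamma$-series with values in a quotient of the Stanley-Reisner ring.
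If the triangulation has an interior core, this quotient is the cohomology ring
of a smooth projective toric variety. The part of weight $n$ is then a principal
ideal, and local monodromy is multiplication by exponentials of divisor classes.

Triangulations account only for the fixed points of the secondary toric variety.
The other orbits correspond to regular subdivisions $\cS$ whose cells need not
be simplices. There the hypersurface breaks into pieces which still have moduli,
so the limit has monodromy of its own and cannot be a fixed ring.
\emph{We prove the theorem for every regular subdivision, over $\ZZ$, and with
the mixed Hodge structures.} The complete statement is theorem \ref{main}.

The construction is as follows. Let $s_\tau$ be the part of $s$ supported on a
cell $\tau$. The identity $e^s=e^{s-s_\tau}e^{s_\tau}$ expands a twisted form
$g\,e^su^{-\beta}\frac{du}{u}$ into a series of twisted forms for $s_\tau$.
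For generic $\beta$ this splits the system into the direct sum of the systems of
the maximal cells. At $\beta=0$ that splitting breaks down. We therefore keep
$\beta$ as a formal variable. We show that the series of different cells agree
along common faces, and that these matching conditions describe the image
exactly. Only then do we put $\beta=0$.

\begin{remark}\textup{
For triangulations much has been added since \cite{sti}. Borisov and Horja
\cite{bh} removed unimodularity. Iritani \cite{iri} and Han \cite{han} compared
integral cycles with $K$-theory through the Gamma class. Lee \cite{lee} proved
the hyperplane conjecture for star triangulations of reflexive polytopes, and
identified the residue of the connection with a cup product. Asakura and
Matsubara-Heo \cite{am} used $\Gamma$-series to study limit periods of projective
hypersurfaces. Our contribution is the passage to arbitrary cells.}
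\end{remark}

\begin{remark}\textup{
For other subdivisions the results known to me either concern generic parameters
or are numerical. Matsubara-Heo \cite{mh} uses expansions about a cell to connect
adjacent triangulations. The papers \cite{aet,ff} compute characteristic
polynomials of local monodromies. Katz and Stapledon \cite{ks} compute the limit
Hodge numbers, and Stapledon \cite{sta} the Jordan blocks of a one-parameter
monodromy on the weight-graded pieces. Here we determine the resonant local
system itself, its lattice and its limit periods.}
\end{remark}

\begin{remark}\textup{
Several ideas are borrowed. Perturbing $\beta$ is a form of Frobenius' method,
cf.~\cite{sst} \S 3.5. The glued monoid algebra and its resolution in section
\ref{module} occur in Borisov's work \cite{bor}. Sums of intersection cohomology
groups of the shape found in section \ref{ih} were proposed by Borisov and
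Mavlyutov \cite{bm} as string cohomology. The sheaves on fans used there come
from \cite{bbfk,bl,brl}.}
\end{remark}

\section{Regular subdivisions and boundary strata}\label{subdiv}

Let $w\in\RR^N$. A \emph{cell} of $w$ is a set $\tau=\{j\mid y(a_j)=w_j\}$,
where $y$ is a linear form with $y(a_j)\le w_j$ for all $j$. The empty set is a
cell. The collection $\cS$ of all cells is a \emph{regular subdivision}
(\cite{gkz2} ch.~7). The cones $\Lambda_\tau=\sum_{j\in\tau}\RR_{\ge0}a_j$ form a
fan with support $\Lambda$. \emph{The letter $\sigma$ always denotes a maximal
cell.} For $w=0$ one gets the trivial subdivision $\cS_0$. Its cells are the
faces, and its maximal cell is $\sA=\{1,\ldots,N\}$.

Let $\cC_\cS$ be the set of all $w$ which give $\cS$. It is an open convex cone
in the space $\VV_\cS$ of those $w$ which agree on each $\sigma$ with a linear
form $y_\sigma$. For $w\in\VV_\cS$ the $y_\sigma$ glue to a piecewise linear
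function $\bw$ on $\Lambda$. For $w\in\cC_\cS$ and $\mu\in\Lambda$ one has
\begin{equation}\label{eq:convex}
\begin{array}{ll}
w_j\ge y_\sigma(a_j),&\textrm{with equality iff } j\in\sigma,\\
\bw(\mu)\ge y_\sigma(\mu),&\textrm{with equality iff }\mu\in\Lambda_\sigma .
\end{array}
\end{equation}
We call $w$ \emph{Cartier} if $w$ and all $y_\sigma$ are integral. Every rational
$w\in\VV_\cS$ has a positive Cartier multiple.

For a cell $\tau$ put $d_\tau=\dim\Lambda_\tau$,
$M_\tau=\ZZ^n\cap\RR\Lambda_\tau$ and
$$
T_\tau=\Hom(M_\tau,\CC^*),\qquad s_\tau=\sum_{j\in\tau}v_ju^{a_j},\qquad
Z_\tau=\{s_\tau=-1\}\subset T_\tau .
$$
Let $U_\cS$ be the set of $v\in(\CC^*)^N$ such that no $s_\tau$ with
$\emptyset\ne\tau\in\cS$ has a critical point on $T_\tau$. It is the complement
of the zeros of the principal determinants $E_\sigma$ of the maximal cells
(\cite{gkz2} ch.~10). It is invariant under $v\mapsto e^wv$ for
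$w\in\VV_\cS\otimes\CC$. The quotient by this action is a dense open part of the
orbit which belongs to $\cS$ in the secondary toric variety.

\begin{lemma}\label{deep}
For every compact $Q\subset U_\cS$ there is $w_0\in\cC_\cS$ such that
$e^{-w}Q\subset U_{\cS_0}$ for all $w\in w_0+\cC_\cS$.
\end{lemma}
\pf For $w\in\cC_\cS$ the terms of $E_\sA$ of lowest $w$-weight add up to a
non-zero constant times a product of powers of the $E_\sigma$
(\cite{gkz2} ch.~10 \S1). This product is bounded away from $0$ on $Q$. If $w_0$
is a large multiple of an element of $\cC_\cS$, it dominates the other terms on
$e^{-w}Q$. \qed

\section{The module $\cR_\cS$}\label{module}

Let $S_\tau=\CC[\Lambda_\tau\cap\ZZ^n]$. Let $P_\tau$ be the ring of polynomial
functions of $\beta\in M_\tau\otimes\CC$. It is a quotient of $P:=P_\sA$. We write
$\gm\subset P$ for the ideal of $\beta=0$, and a hat for $\gm$-adic completion.
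For a linear form $y$ put $\theta_yu^\mu=y(\mu)u^\mu$. The operators
\begin{equation}\label{eq:ops}
D_y=\theta_y+\theta_y(s_\tau),\qquad
\nabla_j=\frac{\partial}{\partial v_j}+\frac{\partial s_\tau}{\partial v_j}
\end{equation}
are conjugates of commuting derivations by $e^{s_\tau}$, so they commute.
\emph{We make $S_\tau$ a $P_\tau$-module by letting $y$ act as $D_y$.} This module
depends on $v$, and $\nabla$ is a $P_\tau$-linear flat connection. For cells
$\tau\subset\tau'$ let $\rho:S_{\tau'}\to S_\tau$ delete the monomials outside
$\Lambda_\tau$. It commutes with the operators (\ref{eq:ops}).

\begin{definition}
$\displaystyle S_\cS:=\varprojlim_{\tau\in\cS}S_\tau$ \ and \
$\cR_\cS:=S_\cS/\gm S_\cS$.
\end{definition}

The monomials $u^\mu$ with $\mu\in\Lambda\cap\ZZ^n$ form a $\CC$-basis of $S_\cS$.
The ring $P_\cS=\varprojlim P_\tau$ of piecewise polynomial functions acts on
$S_\cS$ and on $\cR_\cS$. Since $\prod_\sigma(\bw-y_\sigma)=0$, each $\bw$ is
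nilpotent on $\cR_\cS$. Completion is exact on finitely generated modules. So for
$v\in U_\cS$ the next proposition gives
$\hS_\cS=\varprojlim\hS_\tau\subset\bigoplus_\sigma\hS_\sigma$.

\begin{proposition}\label{free}
For $v\in U_\cS$ the $P$-module $S_\cS$ has a basis of $\vol\Delta$ monomials
$g_\alpha$ such that the monomials of degree $\le k$ span
$\bigoplus_\alpha P_{\le k-\deg g_\alpha}\,g_\alpha$. The list of degrees of the
$g_\alpha$ depends only on $\Delta$. The same holds for each $S_\tau$ over
$P_\tau$, with $\Delta$ replaced by the polytope of $\tau$.
\end{proposition}
\pf First let $y$ act by the leading part $\theta_y(s_\tau)$ of $D_y$. Since
$v\in U_\cS$, a basis of linear forms on $M_\tau$ gives a regular sequence in
$S_\tau$ (\cite{bat} thm.~4.8). Hence the Koszul homology of $S_\tau$ for all $n$
linear forms vanishes in degrees $>n-d_\tau$.

Let $C^k$ be the sum of the $S_\tau$ with $d_\tau=n-k$ and
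$\Lambda_\tau\not\subset\partial\Lambda$. Restrictions with incidence signs give a
complex
$$
0\to S_\cS\to C^0\to C^1\to\cdots
$$
It is exact. Indeed, the part of $C^\bullet$ belonging to $u^\mu$ computes the
Borel-Moore homology of the intersection of the open star of $\mu$ with the
interior of $\Lambda$, and this is a contractible $n$-manifold. It follows that
$S_\cS$ has no higher Koszul homology. So it is a free graded module, and a basis
can be chosen among the monomials. Its Hilbert series is the Ehrhart series of
$\Delta$, which determines the number and the degrees of the $g_\alpha$.
Induction on the degree gives the statement for the action by the $D_y$. \qed

Monomials which form such a basis at $v$ also do so near $v$. Thus
$S_\cS/\gm^rS_\cS$ and $S_\tau/\gm^rS_\tau$ are flat vector bundles on $U_\cS$.
Convergence and holomorphy in the completions are meant modulo every $\gm^r$.
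By the Artin-Rees lemma there is for every $r$ an $r'$ such that
\begin{equation}\label{eq:AR}
S_\cS/\gm^rS_\cS\textrm{ is a quotient of the image of }S_\cS\textrm{ in }
\textstyle\bigoplus_\sigma S_\sigma/\gm^{r'}S_\sigma .
\end{equation}
This image is a flat subbundle. As $U_\cS$ is connected, one $r'$ serves for all
$v$.

The next lemma gives a meaning to arbitrary Laurent monomials in $\hS_\tau$.
We write $[\,\cdot\,]_\tau$ for deletion of all monomials outside $M_\tau$.

\begin{lemma}\label{laurent}
The inclusion $S_\tau\subset\CC[M_\tau]$ becomes an isomorphism after tensoring
with $\hP$. For cells $\tau\subset\tau'$ and $g\in\CC[M_{\tau'}]$ one has
$$
\rho(g)=[\,g\,e^{s_{\tau'}-s_\tau}\,]_\tau\qquad\textrm{in }\hS_\tau .
$$
\end{lemma}
\pf Let $F$ run over the primitive inner normals of the facets of
$\Lambda_\tau$. The operator $D_F+k$ maps the span of the monomials with
$F\ge-k$ into the span of those with $F\ge-k+1$. No $D_y$ lowers any $F$. Therefore
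\begin{equation}\label{eq:reduce}
\prod_F\prod_{k=1}^{-F(\mu)}(D_F+k)\;u^\mu\in S_\tau\qquad(\mu\in M_\tau).
\end{equation}
The factors $F+k$ are units in $\hP_\tau$. This proves the first claim.

The right hand side of the formula is a finite sum, because $\tau$ is a face of
$\tau'$. It is $P$-linear in $g$ by (\ref{eq:ops}), and it equals $\rho(g)$ for
$g\in S_{\tau'}$. By the first claim it does so for all $g$. \qed

\section{Periods of the cells}\label{periods}

Fix $v\in U_\cS$ and a cell $\tau$, and write $d=d_\tau$. By homogeneity
$1+s_\tau$ is non-degenerate for its Newton polytope. So the closure of $Z_\tau$
in a toric compactification adapted to this polytope is transverse to the orbits.
In particular the pairs $(T_\tau,Z_\tau)$ form a locally trivial family over
$U_\cS$.

Let $\gt_\tau=\Hom(M_\tau,\CC)$ be the universal cover of $T_\tau$, with
$u^\mu=e^{\tp z(\mu)}$. Let $G_\tau=\ZZ[M_\tau^\vee]$ be the group ring of the deck
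group. We embed it in $\hP_\tau$ by $[y]\mapsto e^{-\tp y(\beta)}$. We write
$G=G_\sA$, and $\ga\subset G$ for the augmentation ideal. Put
$$
\Pi_\tau=H_d(\gt_\tau,\{\Re s_\tau<0\};\ZZ).
$$
Homotheties retract $\{\Re s_\tau<0\}$ onto the preimage of $Z_\tau$.

\begin{proposition}\label{proj}
$\Pi_\tau$ is a projective $G_\tau$-module of rank $\vol\tau$. The chain complex
of the pair is homotopy equivalent over $G_\tau$ to $\Pi_\tau$ placed in
degree $d$.
\end{proposition}
\pf We follow \cite{dk} \S3. Let $L$ be a rank one local system on $T_\tau$ over
any field. Since $T_\tau$ and $Z_\tau$ are affine, $H^i(T_\tau,Z_\tau;L)=0$ for
$i>d$. Let $\jmath:T_\tau\to X$ be the inclusion into the projective toric variety
of the Newton polytope of $1+s_\tau$. Transversality gives
$$
H^i(T_\tau,Z_\tau;L)=H^i_c(X\setminus\overline Z_\tau,R\jmath_*L).
$$
This vanishes for $i<d$ by Artin's theorem, because $X\setminus\overline Z_\tau$
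is affine and $R\jmath_*L[d]$ is perverse. The Euler characteristic of the pair is
$(-1)^d\vol\tau$, see \cite{dk}. So the chain complex is equivalent to a finite
free complex whose homology over every residue field of $G_\tau$ lies in degree
$d$ and has dimension $\vol\tau$. \qed

Let $\gamma$ be a piecewise smooth relative cycle. Attach to it the sweep of
$\partial\gamma$ under the homotheties $r\in[1,\infty)$, and call the resulting
unbounded cycle $\bar\gamma$. Let $\omega=\frac{du_1}{u_1}\wedge\ldots\wedge
\frac{du_d}{u_d}$ for a basis of $M_\tau$. For $g\in\CC[M_\tau]$ define
$$
\langle\gamma,g\rangle_\tau=(\tp)^{-d}\int_{\bar\gamma}
g\,e^{s_\tau}u^{-\beta}\,\omega .
$$
The integrand decays exponentially, so this is an entire function of $\beta$.
It depends only on the class of $\gamma$ and is $G_\tau$-linear in $\gamma$.
By Stokes' theorem it is $P_\tau$-linear in $g$. A fixed $\gamma$ remains a
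relative cycle for nearby $v$, and
$\partial_{v_j}\langle\gamma,g\rangle=\langle\gamma,\nabla_jg\rangle$.

Let $\omega'$ be the contraction of $\omega$ with $\theta_{\deg}$. Put
$b=\deg\beta$ and $k=\deg\mu$. If $s_\tau=-1$ on $\partial\gamma$, then
\begin{equation}\label{eq:gamma}
\int_{\bar\gamma}u^{\mu-\beta}e^{s_\tau}\omega=
\Gamma(k-b)\int_{\partial\gamma}u^{\mu-\beta}\omega',\qquad
\int_{\bar\gamma}u^{-\beta}e^{s_\tau}\omega=
\Gamma(1-b)\int_\gamma u^{-\beta}\omega .
\end{equation}
Indeed, for $\Re b<k$ the first integrand is the differential of
$\big(\int_0^1r^{k-b-1}e^{rs_\tau}dr\big)u^{\mu-\beta}\omega'$, and the sweep
supplies the integral over $[1,\infty)$. The second formula follows from the first
and $d(u^{-\beta}\omega')=-b\,u^{-\beta}\omega$.

At $\beta=0$ the formulas (\ref{eq:gamma}) are, up to normalization, those of
Batyrev and Stienstra. We use the following part of their result
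(\cite{bat} thms.~7.13, 8.1; \cite{sti} thm.~7):
\begin{equation}\label{eq:BS}
\begin{array}{l}
\textit{the pairing at $\beta=0$ identifies $S_\tau/\gm S_\tau$ with
$H^d(T_\tau,Z_\tau;\CC)$,}\\
\textit{and the monomials of degree $\le k$ span the Hodge subspace $F^{d-k}$.}
\end{array}
\end{equation}
In particular $\cH=\cR_{\cS_0}$. By propositions \ref{free} and \ref{proj} and
Nakayama's lemma the pairing gives a horizontal isomorphism
\begin{equation}\label{eq:perfect}
\hS_\tau\stackrel{\simeq}{\longrightarrow}\Hom_{G_\tau}(\Pi_\tau,\hP_\tau).
\end{equation}

\section{The series $\Psi_\cS$ and a domain of definition}\label{series}

\begin{definition}
For $\mu\in\Lambda\cap\ZZ^n$ let $\Psi_\cS(u^\mu)$ be the collection of the series
\begin{equation}\label{eq:psi}
\Psi_\tau(u^\mu)=[\,u^\mu e^{s-s_\tau}\,]_\tau=
\sum_m\frac{v^m}{m!}\,[\,u^{\mu+Am}\,]_\tau\qquad(\tau\in\cS).
\end{equation}
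Here $m$ runs over the elements of $\ZZ^N_{\ge0}$ which vanish on $\tau$, and
$Am=\sum m_ja_j$. The terms are read in $\hS_\tau$ by means of (\ref{eq:reduce}).
\end{definition}

\begin{example}\label{unimod}\textup{
Let $\cS$ be a unimodular triangulation. Let $c_j\in P_\cS$ be the piecewise linear
function with $c_j(a_i)=\delta_{ij}$. Then $P_\cS$ is the Stanley-Reisner ring and
$S_\cS=P_\cS\cdot1$. For $i\in\sigma$ and $k\in\ZZ$ one finds in $\hS_\sigma$
$$
u^{ka_i}=v_i^{-k}\,\frac{\Gamma(c_i+1)}{\Gamma(c_i-k+1)}\cdot 1 .
$$
The section $v^{-c}\cdot1$ is horizontal. With respect to it
$$
\Psi_\cS(u^\mu)=\sum_{A\lambda=-\mu}\ \prod_{j=1}^N
\frac{\Gamma(c_j+1)}{\Gamma(c_j+\lambda_j+1)}\,v_j^{\lambda_j+c_j}.
$$
Modulo $\gm$ this is Stienstra's series with parameter $-\mu$.}
\end{example}

Call a relative cycle $\gamma$ for $\sigma$ \emph{dominant} at $v$ if
\begin{equation}\label{eq:dominant}
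\Re s_\sigma+\sum_{j\notin\sigma}|v_ju^{a_j}|<0\qquad\textrm{on }\partial\gamma .
\end{equation}
Let $Q\subset U_\cS$ be compact. If $w_0$ in lemma \ref{deep} is large enough, then
at all points $e^{-w}v$ with $v\in Q$ and $w\in w_0+\cC_\cS$ each $\Pi_\sigma$ is
generated by dominant cycles. To see this, translate on $T$ by $e^{y_\sigma}$. This
replaces $e^{-w}v$ by the point with coordinates $e^{y_\sigma(a_j)-w_j}v_j$. By
(\ref{eq:convex}) these equal $v_j$ for $j\in\sigma$ and are as small as we like for
$j\notin\sigma$. Finitely many sets of generating cycles serve for all of $Q$.

Now exhaust $U_\cS$ by relatively compact open sets $Q_l$, invariant under the
compact torus $\exp(\mathsf i\VV_\cS)$. Choose such a vector $w_0^{(l)}$ for the
closure of each, and put
\begin{equation}\label{eq:domain}
\cV_\cS=\bigcup_l\exp(-w_0^{(l)}-\cC_\cS)\,Q_l\ \subset\ U_\cS\cap U_{\cS_0}.
\end{equation}
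For integral $w\in\cC_\cS$ this open set is stable under $v\mapsto t^wv$ with
$0<|t|\le1$. Every compact subset of $U_\cS$ is carried into it for small $t$. So
every loop in $U_\cS$ can be moved into $\cV_\cS$.

For integral $w\in\VV_\cS$ and a choice of $\log t$ put
$\iota_t(u^\mu)=t^{\bw(\mu)}u^\mu$. On each cell this is a translation of the torus.
So $\iota_t$ is a $P_\cS$-linear isomorphism from $S_\cS$ at $v$ to $S_\cS$ at
$t^wv$, and (\ref{eq:ops}) gives
\begin{equation}\label{eq:residue}
\nabla_{t\partial_t}\,\iota_t(g)=\iota_t(\bw\cdot g).
\end{equation}

\begin{theorem}\label{iso}
The series (\ref{eq:psi}) converge on $\cV_\cS$. They define a horizontal
isomorphism of $\hP$-modules $\Psi_\cS:\hS_\sA\to\hS_\cS$, and hence an isomorphism
of flat bundles $\cH\simeq\cR_\cS$ on $\cV_\cS$. For every dominant cycle $\gamma$
for $\sigma$,
\begin{equation}\label{eq:key}
\langle\gamma,\Psi_\sigma(g)\rangle_\sigma=\langle\gamma,g\rangle_\sA .
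\end{equation}
\end{theorem}
\pf A dominant cycle is also a relative cycle for $s$. The left hand side of
(\ref{eq:dominant}) is homogeneous of degree $1$ under positive homotheties. So in
$\langle\gamma,g\rangle_\sA$ we may expand $e^{s-s_\sigma}$ and integrate term by
term. The resulting series converges absolutely and locally uniformly in
$(v,\beta)$. Dominant cycles generate $\Pi_\sigma$. By (\ref{eq:perfect}) the series
$\Psi_\sigma(g)$ therefore converges and satisfies (\ref{eq:key}). That formula
shows that $\Psi_\sigma$ is $P$-linear and horizontal.

Next choose a Cartier $w\in\cC_\cS$. To a non-zero term of (\ref{eq:psi}) assign the
integer
\begin{eqnarray*}
k&=&\bw(\mu)+w\cdot m-y_\sigma(\mu+Am)\\
&=&\big(\bw(\mu)-y_\sigma(\mu)\big)+\sum_{j\notin\sigma}
m_j\big(w_j-y_\sigma(a_j)\big),
\end{eqnarray*}
where $\sigma\supset\tau$. The first expression shows that $k$ does not depend on
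$\sigma$, because $\mu+Am\in M_\tau$. The second shows that $k\ge0$ and that each
value occurs finitely often in $\Psi_\sigma$. By lemma \ref{laurent} the terms with
given $k$, in all cells together, form an element $\Psi^{(k)}(u^\mu)$ of $\hS_\cS$.
By (\ref{eq:AR}) their sum converges in $\hS_\cS$. By (\ref{eq:convex}) we have
$\Psi^{(0)}(u^\mu)=u^\mu$. Thus for $t^wv\in\cV_\cS$
\begin{equation}\label{eq:leading}
\iota_t^{-1}\Big(\Psi_\cS(t^{\bw(\mu)}u^\mu)\big|_{t^wv}\Big)=
u^\mu+\sum_{k\ge1}t^k\,\Psi^{(k)}(u^\mu)\big|_v .
\end{equation}
Let $v\in\cV_\cS$. Formula (\ref{eq:leading}) shows that $\cH\to\cR_\cS$ is
surjective at $t^wv$ for small $t$. A horizontal map has locally constant rank, so it
is surjective at $v$ as well. Both $\hS_\sA$ and $\hS_\cS$ are free of rank
$\vol\Delta$. Nakayama's lemma finishes the proof. \qed

\section{Points on the discriminant}\label{nearby}

Let $\cO=\CC[v_1^{\pm1},\ldots,v_N^{\pm1}]$. The quotient of $\cO\otimes S_\cS$ by the
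images of the $D_y$ is a $\cD$-module on the whole torus $(\CC^*)^N$. In this section
$\cR_\cS$ and $\cH=\cR_{\cS_0}$ denote these modules. Their singular loci differ in
general, so theorem \ref{iso} cannot hold literally across the discriminant. It does
hold there in the limit.

\begin{theorem}\label{psi}
Let $w\in\cC_\cS$ be Cartier and let $\cN$ be the pull-back of $\cH$ under
$(v,t)\mapsto t^wv$. The $\cD$-module of nearby cycles of $\cN$ along $t=0$ is
$\cR_\cS$, on all of $(\CC^*)^N$. The operator $t\partial_t$ acts on it as $\bw$.
\end{theorem}
\pf Let $\widetilde S$ be the $\cO[t]$-span of the elements
$e_\mu=t^{\bw(\mu)}u^\mu$. By (\ref{eq:convex}) we have
$t^{w_j}u^{a_j}e_\mu=t^le_{\mu+a_j}$ with $l\ge0$, and $l=0$ iff some $\sigma$ has
$j\in\sigma$ and $\mu\in\Lambda_\sigma$. So $\widetilde S$ is stable under $D_y$,
$\nabla_j$ and $\nabla_{t\partial_t}$. Its reduction modulo $t$ is
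$\cO\otimes S_\cS$, on which $\nabla_{t\partial_t}$ becomes $\bw$. Each $S_\sigma$ is
finite over the ring generated by the $u^{a_j}$ with $j\in\sigma$. Hence
$\widetilde S$ is finitely generated over $\cO[t]\langle\nabla_j\rangle$.

Consider the common zeros of the $\theta_y(s_\tau)$ in the spectrum of the
Cohen-Macaulay ring $\cO\otimes S_\tau$. Over a point of a torus orbit of dimension
$e$ they impose $e$ independent linear conditions on $v$. So they have codimension
$d_\tau$, and a basis of linear forms on $M_\tau$ has no higher Koszul homology. The
proof of proposition \ref{free} now shows that the $D_y$ have no higher Koszul
homology on $\cO\otimes S_\cS$. Consequently $t$ is injective on
$\cN^0=\widetilde S/\sum D_y\widetilde S$. Moreover $\cN^0[t^{-1}]=\cN$ and
$\cN^0/t\cN^0=\cR_\cS$.

The operator $t\partial_t-k$ is nilpotent on $t^k\cN^0/t^{k+1}\cN^0$. It follows
that $t^{k-1}\cN^0=t^k\cN^0+\partial_t\,t^k\cN^0$ for $k\ne0$. So $(t^k\cN^0)_k$ is a
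good filtration with the eigenvalue property which characterizes the
Kashiwara-Malgrange filtration. The nearby cycles are therefore $\cN^0/t\cN^0$. \qed

\begin{center}\textbf{PART II}\end{center}

\section*{Introduction II}

Theorem \ref{iso} is a statement about complex local systems. The B-side of mirror
symmetry also asks for the integral cycles and for the Hodge structure. In Part II B
we put both on $\cR_\cS$, using only the cells. The A-side asks for an interpretation
on the toric variety of the fan of $\cS$, which now has arbitrary Gorenstein toric
singularities. This is the subject of Part II A. The two sides meet in section
\ref{limit}, where the hard Lefschetz theorem on the A-side identifies the monodromy
weight filtration on the B-side.

\begin{center}\textbf{PART II B}\end{center}

\section*{Introduction II B}

The role of $P_\tau$ is now taken by the group ring $G_\tau$. Put
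$$
B_\tau=\{g\in\hS_\tau\mid\langle\gamma,g\rangle_\tau\in G_\tau
\textrm{ for all }\gamma\in\Pi_\tau\}\simeq\Hom_{G_\tau}(\Pi_\tau,G_\tau).
$$
These modules form a local system on $U_\cS$, and $B_\tau\otimes\hP_\tau=\hS_\tau$.
By proposition \ref{proj}, for every $G_\tau$-module $L$, viewed as a local system on
$T_\tau$,
\begin{equation}\label{eq:coeff}
H^{d_\tau}(T_\tau,Z_\tau;L)=B_\tau\otimes_{G_\tau}L .
\end{equation}
As in Part I, we glue first and pass to trivial coefficients afterwards. Since $G$ is
a normal domain, the comparison can then be checked at primes of height one.

\section{The integral lattice}\label{lattice}

Let $\tau$ be a facet of a cell $\tau'$, with primitive inner normal $F$. Choose a
monomial $x$ on which $F=1$. Then $T_{\tau'}=T_\tau\times\CC^*$. The function
$s_{\tau'}$ extends to $T_\tau\times\CC$ and restricts to $s_\tau$ on $x=0$. The
closure of $Z_{\tau'}$ meets $x=0$ transversally in $Z_\tau$. Also
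$G_\tau=G_{\tau'}/(1-[F])$.

\begin{lemma}\label{tube}
Up to sign, $\rho:\hS_{\tau'}\to\hS_\tau$ is the change of coefficients from
$G_{\tau'}$ to $G_\tau$, followed by the residue along $x=0$. In particular
$\rho(B_{\tau'})\subset B_\tau$.
\end{lemma}
\pf Let $\delta$ be a relative cycle for $\tau$. For small $\varepsilon$ the tube
$\delta\times\{|x|=\varepsilon\}$ is a relative cycle in $\gt_{\tau'}/\ZZ F$. By
proposition \ref{proj} it defines an element of $\Pi_{\tau'}\otimes G_\tau$. For
$g\in S_{\tau'}$ and $F(\beta)=0$, Cauchy's formula shows that the period of $g$ over
the tube is $\pm\langle\delta,\rho g\rangle_\tau$. The residue is the transpose of
the tube map. \qed

\begin{definition}
$\displaystyle B_\cS:=\varprojlim_{\tau\in\cS}B_\tau
=\hS_\cS\cap\bigoplus_\sigma B_\sigma$ \ and \ $\cR_{\cS,\ZZ}:=B_\cS/\ga B_\cS$.
\end{definition}

\begin{theorem}\label{integral}
On $\cV_\cS$ one has $\Psi_\cS(B_\sA)=B_\cS$. Hence $\cR_{\cS,\ZZ}$ is a lattice in
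$\cR_\cS$, and $\Psi_\cS$ maps $H^n(T,Z;\ZZ)$ isomorphically onto it.
\end{theorem}
\pf By (\ref{eq:key}), $\Psi_\cS$ restricts to an injective map
$\psi:B_\sA\to\bigoplus_\sigma B_\sigma$ of projective $G$-modules of rank
$\vol\Delta$. Its transpose $\psi^\vee:\bigoplus\Pi_\sigma\to\Pi_\sA$ sends each
dominant cycle to itself. Clearly $\psi(B_\sA)\subset B_\cS$. A projective module
over a normal domain is the intersection of its localizations at the primes $\gp$ of
height one. So it suffices to show $B_\cS\subset\psi(B_\sA)_\gp$ for each such $\gp$.

\emph{Suppose $\gp\subset\ga$.} By theorem \ref{iso} an element of $B_\cS$ vanishes in
$\mathrm{coker}\,\psi\otimes_G\hP$. Since $G_\ga\to\hP$ is faithfully flat, it
vanishes in $(\mathrm{coker}\,\psi)_\ga$, and hence in $(\mathrm{coker}\,\psi)_\gp$.

\emph{Suppose $\gp\not\subset\ga$.} We show that $\psi_\gp$ is bijective. Let $L$ be
the rank one local system given by the residue field of $\gp$. For primitive $y$ the
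ideal $(1-[y])$ is a prime of height one inside $\ga$. So $L$ has non-trivial
monodromy along every primitive $y$. Then $H_*(T;L)=0$, and the boundary map gives
$$
\Pi_\sigma\otimes L=H_{n-1}(Z_\sigma;L),\qquad \Pi_\sA\otimes L=H_{n-1}(Z;L).
$$
The same holds for $L^{-1}$. Take the closure of $Z_\sigma$ in a smooth adapted toric
compactification. Its boundary has normal crossings, and $L$ has non-trivial
monodromy about every component. So ordinary and Borel-Moore homology agree, and the
intersection pairing of $H_{n-1}(Z_\sigma;L)$ with $H_{n-1}(Z_\sigma;L^{-1})$ is
perfect.

Since $\psi$ is a map of local systems, we may replace $v$ by $t^wv$, with
$w\in\cC_\cS$ Cartier and $t>0$ small. Choose finitely many generators $\gamma$ of
each $\Pi_\sigma$ at $v$, with $s_\sigma=-1$ on $\partial\gamma$. Their translates by
$t^{-y_\sigma}$ generate $\Pi_\sigma$ at $t^wv$. For small $t$ they are dominant, and
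$|s+1|<1$ near their boundaries. There the map $u\mapsto(-s(u))^{-1}\cdot u$ sends
$Z_\sigma$ into $Z$, and it is homotopic to the inclusion inside $\{\Re s<0\}$. It is
an open holomorphic embedding, because $Z_\sigma$ and $Z$ both project
isomorphically onto open subsets of $T/\CC^*$. So $\psi^\vee$ preserves intersection
numbers of cycles from the same cell.

For $\sigma\ne\sigma'$ the form $y_\sigma-y_{\sigma'}$ is not a multiple of $\deg$,
by (\ref{eq:convex}). Hence for small $t$ cycles from different cells have disjoint
images in $T/\CC^*$, and are orthogonal. Thus $\psi^\vee$ pulls back the intersection
pairing of $Z$ to a perfect pairing. So $\psi^\vee\otimes L$ is injective. The ranks
are equal, so it is bijective, and by Nakayama's lemma so is $\psi_\gp$. \qed

In example \ref{unimod} Hankel's formula gives the period
$\prod_{i\in\sigma}v_i^{c_i}/\Gamma(1+c_i)$ for the monomial $1$. So $B_\cS$ is
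$\prod_j\Gamma(1+c_j)v_j^{-c_j}$ times the ring $\varprojlim G_\tau$, which is the
equivariant $K$-ring of the toric variety. In this case one recovers the Gamma
integral structure, cf.~\cite{iri,han}.

\section{VMHS associated with a subdivision}\label{vmhs}

The local system $(G_\tau/\ga^rG_\tau)\otimes\QQ$ on $T_\tau$ underlies the
logarithm variation. This is the admissible VMHS on the bundle
$\cO_{T_\tau}\otimes(P_\tau/\gm^rP_\tau)\,u^{-\beta}$ in which homogeneous
polynomials of degree $i$ in $\beta$ have type $(-i,-i)$. By (\ref{eq:coeff}) and
Saito's theory \cite{sai}, $\hS_\tau/\gm^r\hS_\tau$ carries a mixed Hodge structure.
\emph{We give it the Tate twist $(d_\tau-n)$.} Then linear forms act with type
$(-1,-1)$, and by lemma \ref{tube} all maps $\rho$ are morphisms.

Deligne's bigrading of a mixed Hodge structure is functorial and compatible with
tensor products. It gives decompositions $\hS_\tau=\prod I^{p,q}$ which are respected
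by $\rho$. Lifting a bigraded basis of $\hS_\tau/\gm\hS_\tau$ shows that
\begin{equation}\label{eq:graded}
\cF_\cS(\tau):=\bigoplus I^{p,q}\subset\hS_\tau
\end{equation}
is a free bigraded $P_\tau$-module with completion $\hS_\tau$. We call $2n-p-q$ the
\emph{level} of $I^{p,q}$. Linear forms raise the level by $2$.

By (\ref{eq:AR}), $\cR_\cS$ is a subquotient of
$\bigoplus\hS_\sigma/\gm^{r'}\hS_\sigma$, formed from rational bigraded subspaces. So
it inherits a mixed Hodge structure with lattice $\cR_{\cS,\ZZ}$. We write $F$ for its
Hodge filtration and $\cM$ for its weight filtration. Thus $\cM_{2n-k}$ is the part of
level $\ge k$.

\begin{proposition}\label{hodge}
$F^{n-k}\hS_\tau$ is spanned by the elements $\Gamma(1-b)^{-1}u^\mu$ with
$\mu\in\Lambda_\tau$ and $\deg\mu\le k$, where $b=\deg\beta$. Hence
$F^{n-k}\cR_\cS$ is spanned by the monomials of degree $\le k$.
\end{proposition}
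\pf Write $d=d_\tau$ and undo the twist. We first show that
$\Gamma(1-b)^{-1}u^\mu\in F^{d-k}$ for $k=\deg\mu$. For $\mu=0$ this element is by
(\ref{eq:gamma}) a multiple of the class of the logarithmic form $u^{-\beta}\omega$,
which lies in $F^d$.

Let $k\ge1$. Choose a smooth projective toric compactification $X$ of $T_\tau/\CC^*$,
adapted to the polytope of $\tau$. Then $s_\tau$ defines a smooth divisor $E$
transverse to the orbits, and $Z_\tau$ is the complement of $E$ and the toric
boundary. By (\ref{eq:gamma}) our element is, up to a constant, the coboundary of the
class on $Z_\tau$ of
\begin{equation}\label{eq:form}
(b-1)\cdots(b-k+1)\,\frac{u^\mu}{s_\tau^k}\;e\,\omega',\qquad
e=u^{-\beta}(-s_\tau)^b .
\end{equation}
Locally on $X$ write $s_\tau=u^af$, with $a$ a vertex and $f$ an equation of $E$.
Then $u^{\mu-ka}$ is regular. Let $x$ be an equation of the toric boundary and put
$$
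\eta_i=(b-1)\cdots(b-i)\,f^{-i-1}x^{-1}e .
$$
Let $F_\bullet$ be the Hodge filtration on the meromorphic extension to $X$ of the
logarithm variation (\cite{sai} \S3). It has $\eta_0\in F_0$, and vector fields and
linear forms in $\beta$ map $F_i$ to $F_{i+1}$. Away from $E$ this gives
$\eta_i\in F_i$ at once. Near $E$ take a vector field $\partial$ tangent to the toric
boundary with $\partial f=1$. Then $\partial\eta_i=\eta_{i+1}+\ell\,\eta_i$, with
$\ell$ holomorphic and of degree $\le1$ in $\beta$. So $\eta_i\in F_i$ by induction.
Thus (\ref{eq:form}) is a section of $\Omega_X^{d-1}\otimes F_{k-1}$, and its class
lies in $F^{d-k}$.

By bigraded freeness,
$$
\dim F^{d-k}\hS_\tau=\sum_i\dim(P_\tau)_i\cdot\dim F^{d-k+i}H^d(T_\tau,Z_\tau).
$$
By (\ref{eq:BS}) and proposition \ref{free} this is the number of monomials of degree
$\le k$. This proves the first claim. The unit $\Gamma(1-b)\in\hP$ is the same for all
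cells and is $1$ modulo $\gm$, which gives the second. \qed

The filtration $\cM$ is horizontal, since the weight filtrations of the cells are.
Proposition \ref{hodge} shows that $F$ is holomorphic and satisfies Griffiths
transversality. So $\cR_\cS$ is a VMHS on $U_\cS$.

\begin{lemma}\label{pure}
Let $K_\tau\subset H^{d_\tau}(T_\tau,Z_\tau)$ be spanned by the monomials in the
relative interior of $\Lambda_\tau$. It is a pure Hodge structure of weight $d_\tau$.
After the twist it therefore has level $d_\tau$.
\end{lemma}
\pf One has $K_\emptyset=\CC$, and $K_\tau=0$ if $d_\tau=1$. Let $d=d_\tau\ge2$.
$K_\tau$ is the kernel of the reduction modulo $\gm$ of
$\hS_\tau\to\varprojlim_{\tau'\subsetneq\tau}\hS_{\tau'}$. So it is a mixed Hodge
substructure. For interior $\mu$ the form $u^\mu s_\tau^{-k}\omega'$ is regular on
$X\setminus E$. As $E$ is smooth, its class has weight $\le d$. On the other hand the
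part of weight $d-1$ of $H^{d-1}(Z_\tau)$ is the image of $H^{d-1}(X)$, which already
vanishes on the torus $T_\tau/\CC^*$. So $H^d(T_\tau,Z_\tau)$ has weights $\ge d$.
\qed

\begin{center}\textbf{PART II A}\end{center}

\section*{Introduction II A}

Let $\EE_\cS$ be the toric variety of the fan of $\cS$, and $V_\tau\subset\EE_\cS$ the
orbit closure which belongs to $\tau$. The projective crepant morphism
$\pi:\EE_\cS\to\EE_{\cS_0}$ maps it to an affine toric variety, whose orbit closures we
denote by $V^0_\phi$. A rational $w\in\VV_\cS$ defines a $\QQ$-Cartier divisor on
$\EE_\cS$. Its coefficients are the values of $\bw$ on the ray generators, and we
write $[w]$ for its class.

We recall what we need about sheaves on fans. A \emph{pure sheaf} $\cF$ consists of
finitely generated free graded $P_\tau$-modules $\cF(\tau)$ and restriction maps, such
that each $\cF(\tau)\to\cF(\partial\tau):=\varprojlim_{\tau'\subsetneq\tau}\cF(\tau')$
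is onto. Linear forms have degree $2$. Let $K_\tau(\cF)$ be the kernel of the reduction
of this map modulo $\gm$.

Let $\cL^\tau$ be the pure sheaf of equivariant intersection cohomology of $V_\tau$. It
lives on the cells containing $\tau$, and $\cL^\tau(\tau)=P_\t au$ is generated in degree $0$. We say that a
section of $\cL^\tau$ of degree $i$ has \emph{height} $i+d_\tau$. The following facts
hold over $\QQ$ and over $\CC$. For the first three see \cite{bbfk,bl}. The last is the
relative hard Lefschetz theorem \cite{bbd} for $\pi$ restricted to $V_\tau$; see also
\cite{karu}.
\begin{itemize}
\item[(F1)] Every pure sheaf is isomorphic to
$\bigoplus_\tau\cL^\tau\otimes K_\tau(\cF)$, by a graded map which induces the identity
on each $K_\tau(\cF)$.
\item[(F2)] For $\tau'\supsetneq\tau$ the module $\cL^\tau(\tau')$ is generated in
heights $<d_{\tau'}$. The kernel of $\cL^\tau(\tau')\to\cL^\tau(\partial\tau')$ lies in
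heights $>d_{\tau'}$.
\item[(F3)] The global sections of $\cL^\tau$ modulo $\gm$ are $\IH^*(V_\tau)$, and
$\bw$ acts on them as $[w]$.
\item[(F4)] The direct image $\pi_*\cL^\tau$ on $\cS_0$ is pure. For rational
$w\in\cC_\cS$ and $i\ge0$, multiplication by $\bw^{\,i}$ maps the part of
$K_\phi(\pi_*\cL^\tau)$ of height $d_\phi-i$ isomorphically onto the part of height
$d_\phi+i$.
\end{itemize}

\section{Subdivisions and intersection cohomology}\label{ih}

\begin{lemma}\label{hom}\textup{(cf.~\cite{brl})}
A non-zero homogeneous morphism $\cL^\tau\to\cL^{\tau'}$ raises the height strictly,
unless $\tau=\tau'$ and the morphism is a scalar.
\end{lemma}
\pf Take a minimal cell $\nu$ at which the morphism is non-zero. It maps
$\cL^\tau(\nu)$ to sections which vanish on $\partial\nu$. By (F2) the source is
generated in heights $\le d_\nu$ and the image lies in heights $\ge d_\nu$. Equality in
both requires $\tau=\nu=\tau'$. In that case subtract the scalar by which the morphism
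acts at $\nu$, and apply the same argument to the difference. \qed

For $w\in\VV_\cS\cap\ZZ^N$ let $\zeta_w$ be the automorphism of finite order given by
$u^\mu\mapsto e^{\tp\bw(\mu)}u^\mu$. The loops $t\mapsto t^wv$, $|t|=1$, are the loops
about the stratum of $\cS$.

\begin{theorem}\label{decomp}
For every $v\in U_\cS$ there is a canonical isomorphism of $P_\cS$-modules
\begin{equation}\label{eq:decomp}
\cR_\cS\simeq\bigoplus_{\tau\in\cS}\IH^*(V_\tau)\otimes K_\tau .
\end{equation}
For all $w\in\VV_\cS\cap\ZZ^N$ it turns the monodromy along the loop $t^wv$ into
$\bigoplus\exp(-\tp[w])\otimes\zeta_w$. It induces isomorphisms of rational variations
of Hodge structure on $U_\cS$,
\begin{equation}\label{eq:grM}
\Gr^\cM_{2n-k}\cR_\cS\simeq\bigoplus_{2i+d_\tau=k}
\IH^{2i}(V_\tau)\otimes K_\tau(d_\tau+i-n),
\end{equation}
in which the spaces $\IH^{2i}(V_\tau)$ are constant of type $(0,0)$.
\end{theorem}
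\pf The monomial bases show that $S_\tau\to\varprojlim_{\tau'\subsetneq\tau}S_{\tau'}$
is onto. Surjectivity passes to the completions and to their graded parts. So
(\ref{eq:graded}), graded by level, is a pure sheaf $\cF_\cS$ with
$K_\tau(\cF_\cS)=K_\tau$. Apply (F1). By lemma \ref{pure} the level on
$\cL^\tau\otimes K_\tau$ equals the height. By lemma \ref{hom} the isomorphism in (F1)
is therefore unique, and it is functorial for level preserving maps. Now (F3) gives
(\ref{eq:decomp}).

The sheaf $\cF_\cS$ is isomorphic to the graded sheaf associated with the weight
filtrations of the $\hS_\tau$. The latter is defined over $\QQ$ and forms a local system
on $U_\cS$. Uniqueness shows that its decomposition is rational and horizontal. It also
shows that the decomposition respects the grading by $p-q$, which is $P$-linear. This
gives (\ref{eq:grM}).

By (\ref{eq:residue}) the horizontal sections along $t^wv$ are
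$\iota_t(\exp(-\bw\log t)\,g)$. So the monodromy is $\zeta_w\exp(-\tp\bw)$. On each
$\hS_\tau$ both the monodromy and $\exp(-\tp\bw)$ preserve the rational structure and the
weight filtration, hence so does $\zeta_w$. By proposition \ref{hodge} it also preserves
$F$. It is thus a level preserving automorphism of $\cF_\cS$, and acts on
(\ref{eq:decomp}) as $1\otimes\zeta_w$. \qed

The isomorphism (\ref{eq:decomp}) need not be horizontal in the directions along the
stratum. The extensions between the pieces (\ref{eq:grM}) are given by the connection
(\ref{eq:ops}) and the lattice $B_\cS$.

\section{The weight filtration and the limit}\label{limit}

For a face $\phi\in\cS_0$ let $\cS|\phi$ be the induced subdivision. Let
$J_\phi\subset\cR_{\cS|\phi}$ be the span of the monomials in the relative interior of
$\Lambda_\phi$. Then $J_\phi=K_\phi(\pi_*\cF_\cS)$. Choose a level preserving
decomposition $\pi_*\cF_\cS\simeq\bigoplus\cL^\phi\otimes J_\phi$ as in (F1), and define
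\begin{equation}\label{eq:W}
\cW_{2n-k}\cR_\cS=\bigoplus_{2i+d_\phi\ge k}\IH^{2i}(V^0_\phi)\otimes J_\phi .
\end{equation}
This is the filtration by the height in the factors $\cL^\phi$. A morphism between
completions of such sums is the sum of its homogeneous components. So lemma \ref{hom}
yields:
\begin{equation}\label{eq:canon}
\begin{array}{l}
\textit{every morphism $f$ of completed pure sheaves on $\cS_0$ respects $\cW$,}\\
\textit{and it acts on $\Gr^\cW$ as $\bigoplus_\phi1\otimes K_\phi(f)$.}
\end{array}
\end{equation}
In particular (\ref{eq:W}) does not depend on the decomposition.

\begin{theorem}\label{weight}
$\Psi_\cS$ carries the weight filtration of $\cH$ onto the filtration (\ref{eq:W}). In
particular the part of weight $n$ is carried onto $J_\sA$.
\end{theorem}
\pf Let $\tau\subset\phi$ and $g\in S_\sA$. By (\ref{eq:psi}), $\Psi_\tau(g)$ depends only
on the restriction of $g$ to $\phi$. So $\Psi_\cS$ induces a surjection
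$\hS_\phi\to\hS_{\cS|\phi}$. It is an isomorphism, since both are free $\hP_\phi$-modules
of the same rank. Thus $\Psi_\cS$ is an isomorphism between the completions of
$\cF_{\cS_0}$ and $\pi_*\cF_\cS$. For $\cF_{\cS_0}$ height equals level, so there
(\ref{eq:W}) is the weight filtration of $\cH$. Now apply (\ref{eq:canon}). By (F2) only
$\phi=\sA$ contributes to (\ref{eq:W}) for $k=n$. \qed

\begin{remark}\textup{
We have not used the description of the intermediate weights by monomial ideals which
is quoted in \cite{sti} thm.~7. It fails for the unit square. There $n=3$ and $\cH$ has
weights $4$ and $6$, whereas the monomials outside the rays of $\Lambda$ all vanish in
$\cH$. In (\ref{eq:W}) the class of weight $4$ comes from $\IH^2$ of the quadric cone.}
\end{remark}

Consider a VMHS on a punctured disc with coordinate $t$ and unipotent monodromy. Its
\emph{limit mixed Hodge structure} lives on the fibre at $0$ of Deligne's canonical
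extension. The lattice consists of the values at $0$ of the integral horizontal sections,
after the factor $\exp(-\log t\cdot\mathrm{Res}\,\nabla)$ has been removed. The Hodge
filtration is the limit of $F$. The weight filtration is the monodromy filtration of
$\mathrm{Res}\,\nabla$ relative to the weight filtration of the variation.

\begin{theorem}\label{lmhs}
Let $v\in U_\cS$ and let $w\in\cC_\cS$ be Cartier. The limit mixed Hodge structure of
$\cH$ along $t\mapsto t^wv$ is the fibre at $v$ of $(\cR_{\cS,\ZZ},\cM,F)$. The residue of
the connection is $\bw$.
\end{theorem}
\pf Trivialize $\cH$ along the curve by $\iota_t^{-1}\Psi_\cS$. By (\ref{eq:residue}) the
connection becomes $d+\bw\,dt/t$, with $\bw$ nilpotent. So this trivializes the canonical
extension, and its fibre is $\cR_\cS$ at $v$. The whole curve $t^wv$, $t\in\CC^*$, lies
in $U_\cS$. By theorem \ref{integral} the integral horizontal sections are therefore
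$\exp(-\bw\log t)\,g$, with $g\in\cR_{\cS,\ZZ}$ at $v$. This identifies the lattice.

By (\ref{eq:BS}) and propositions \ref{free} and \ref{hodge}, the spaces $F^{n-k}\cH$ and
$F^{n-k}\cR_\cS$ have the same dimension, and both are spanned by the monomials of degree
$\le k$. So (\ref{eq:leading}) shows that the first converges to the second.

By theorem \ref{weight}, and by (\ref{eq:canon}) applied to $\iota_t$, the weight
filtration of $\cH$ becomes the constant filtration $\cW$. The operator $\bw$ maps
$\cM_l$ to $\cM_{l-2}$. By (\ref{eq:canon}) it acts as $1\otimes\bw$ on
$$
\Gr^\cW_{2n-k}=\bigoplus_{2i+d_\phi=k}\IH^{2i}(V^0_\phi)\otimes J_\phi .
$$
We have $J_\phi=\bigoplus_\tau K_\phi(\pi_*\cL^\tau)\otimes K_\tau$, with level equal to
height. So by (F4) the map
$$
\bw^{\,l}:\Gr^\cM_{2n-k+l}\Gr^\cW_{2n-k}\longrightarrow
\Gr^\cM_{2n-k-l}\Gr^\cW_{2n-k}
$$
is bijective for all $l\ge0$. These properties characterize the relative monodromy
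filtration. \qed

\begin{example}\textup{
Consider the mirror family of the octic threefold in $\PP(1,1,2,2,2)$. Here $n=5$, and
$a_1,\ldots,a_7$ are the following points of $\ZZ^4$, placed in degree $1$:
$$
0,\ \ e_1,\ \ e_2,\ \ e_3,\ \ -e_1-e_2-e_3,\ \ e_4,\ \ -e_4-2(e_1+e_2+e_3).
$$
Take $w=(0,0,0,0,0,1,0)$. There are two maximal cells. They are pyramids of lattice
height one over $\tau=\{1,\ldots,5\}$, which defines the mirror quartic K3 surfaces. Since
$a_6+a_7=2a_5$,
$$
\Psi_\tau(u^{a_1})=\sum_{k\ge0}\frac{(v_6v_7)^k}{k!^2}\,\nabla_5^{2k}u^{a_1}.
$$
So the coefficients of the series are periods of K3 surfaces and their derivatives. Only
$K_\emptyset$ and $K_\tau$ are non-zero, and $K_\tau$ has rank $3$. Thus
(\ref{eq:decomp}) reads
$$
\cR_\cS\simeq H^*(\EE_\cS)\oplus\big(H^*(\PP^1)\otimes K_\tau\big),
$$
with ranks $8=2+6$. On the second summand the monodromy about $v_6=0$ has three Jordan
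blocks of size two.}
\end{example}

\section{Subdivisions with an interior core}\label{coresec}

We finally return to the setting of Calabi-Yau complete intersections.

\begin{condition}\label{corecond}
Every $\sigma$ contains $1,\ldots,\kappa$, and $a_1+\ldots+a_\kappa$ is interior to
$\Lambda$. For every $\sigma$ and $i\le\kappa$ there is an integral linear form which is
$1$ on $a_i$ and $0$ on the other $a_j$ with $j\in\sigma$.
\end{condition}

A unimodular triangulation with interior core satisfies this condition. The linear forms
glue to functions $c_1,\ldots,c_\kappa\in P_\cS$. They make $\EE_\cS$ a sum of $\kappa$
line bundles over the projective Gorenstein toric variety
$\PP_\cS=V_{\{1,\ldots,\kappa\}}$, with top Chern class $c_\core=c_1\cdots c_\kappa$. This
variety is the ambient space of the complete intersections given by sections of the dual
bundle. It need not be smooth, or even simplicial. Its orbit closures $\PP_\tau$ are
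indexed by the cells $\tau$ disjoint from $\{1,\ldots,\kappa\}$.

\begin{proposition}\label{core}
Under condition \ref{corecond},
$$
\cR_\cS\simeq\bigoplus_\tau\IH^*(\PP_\tau)\otimes K_\tau,\qquad
\cW_n\cR_\cS=c_\core\cR_\cS\simeq\bigoplus_\tau c_\core\IH^*(\PP_\tau)\otimes K_\tau,
$$
where $\tau$ runs over the cells disjoint from $\{1,\ldots,\kappa\}$.
\end{proposition}
\pf A point $\mu\in\Lambda$ is interior iff all $c_i(\mu)>0$. Indeed, if all are positive,
then $\mu$ is the sum of a point of $\Lambda$ and a positive multiple of
$a_1+\ldots+a_\kappa$. If $c_i(\mu)=0$, then $\mu$ lies in the cone of a facet
$\sigma\setminus\{i\}$. This facet is not the intersection of two maximal cells, so it lies
in $\partial\Lambda$.

The action of $c_i$ is $u^\mu\mapsto c_i(\mu)u^\mu+v_iu^{\mu+a_i}$. Induction on the numbers
$c_i(\mu)$ shows that $c_\core S_\cS$ is the span of the interior monomials. So
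$J_\sA=c_\core\cR_\cS$. If $\tau$ contains some $i\le\kappa$, the same formula shows that
the interior monomials of $S_\tau$ lie in $c_iS_\tau$, so $K_\tau=0$. For the other cells
$V_\tau$ is a vector bundle over $\PP_\tau$ and has the same intersection cohomology. Now
apply theorems \ref{decomp} and \ref{weight}. \qed

\section*{Conclusions}

We collect the results in one statement.

\begin{theorem}\label{main}
Let $a_1,\ldots,a_N$ satisfy condition \ref{cond} and let $\cS$ be any regular
subdivision.
\begin{enumerate}
\item
The series (\ref{eq:psi}) converge on the domain $\cV_\cS$ of (\ref{eq:domain}). There they
give an isomorphism of $\cD$-modules
$$
\Psi_\cS:\ H^n(T,Z)\otimes\cO_{\cV_\cS}\stackrel{\simeq}{\longrightarrow}\cR_\cS .
$$
For a unimodular triangulation this is the isomorphism of \textup{\cite{sti}} thm.~10.
\item
$\Psi_\cS$ maps $H^n(T,Z;\ZZ)$ onto the lattice $B_\cS/\ga B_\cS$ glued from the cells.
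More generally, for every $G$-module $L$ there is an isomorphism of local systems
$H^n(T,Z;L)\simeq B_\cS\otimes_GL$ on $\cV_\cS$. This covers the twists $u^{-\beta}$ for
all $\beta\in\CC^n$, resonant or not.
\item
$\Psi_\cS$ maps the weight filtration onto (\ref{eq:W}). The part of weight $n$ goes onto
the span of the interior monomials.
\item
$(\cR_{\cS,\ZZ},\cM,F)$ is a VMHS on $U_\cS$. Its fibre at $v$ is the integral limit mixed
Hodge structure of $H^n(T,Z)$ along $t^wv$, for every Cartier $w\in\cC_\cS$. Its graded
pieces are given by (\ref{eq:grM}).
\item
Each fibre of $\cR_\cS$ over $U_\cS$ is canonically
$\bigoplus_\tau\IH^*(V_\tau)\otimes K_\tau$. The local monodromy about the stratum is the
representation of $\VV_\cS\cap\ZZ^N$ given by
$w\mapsto\exp(-\tp[w])\otimes\zeta_w$.
\item
Under condition \ref{corecond} the part of weight $n$ is
$$
c_\core\cR_\cS\simeq\bigoplus_\tau c_\core\IH^*(\PP_\tau)\otimes K_\tau .
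$$
\item
For every Cartier $w\in\cC_\cS$ the $\cD$-module $\cR_\cS$ is the module of nearby cycles of
the hypergeometric $\cD$-module $\cH$ in the direction $w$. This holds on all of
$(\CC^*)^N$, including the points outside $U_\cS$.
\end{enumerate}
\end{theorem}
\noindent\textbf{Proof:}
\textbf{(i)}: theorem \ref{iso} and example \ref{unimod}.
\textbf{(ii)}: theorem \ref{integral} and formula (\ref{eq:coeff}).
\textbf{(iii)}: theorem \ref{weight}.
\textbf{(iv)}: section \ref{vmhs}, theorems \ref{decomp} and \ref{lmhs}.
\textbf{(v)}: theorem \ref{decomp}.
\textbf{(vi)}: proposition \ref{core}.
\textbf{(vii)}: theorem \ref{psi}. \qed

Every $w\in\ZZ^N$ lies in exactly one cone $\cC_\cS$, and it becomes Cartier after a base
change $t\mapsto t^l$. So the theorem applies to every degeneration $t^wv$. At points $v$
where one of the polynomials $s_\tau$ is itself degenerate we have proved only the
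$\cD$-module statement (vii). The integral and Hodge theoretic statements are proved on
$U_\cS$.

\end{document}
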